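\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact one-loop bounds on $T$ and $Z\to b\bar b$ \\ in a minimal composite Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the top-sector contributions to $\hat T$ and to the $Zb_L\bar b_L$ vertex $\tau$ in the $SO(5)/SO(4)$ model with partners in the $\mathbf 5$. At one loop in the gaugeless limit, and to all orders in $v/f$, each is a single integral that needs no mass diagonalisation. For one multiplet this turns the trends seen in numerical scans into inequalities. If the singlet mass parameter does not exceed that of the doublets, then $\Delta\hat T+\frac32\Delta\tau<0$ for $v^2/f^2\le\frac12$ and left-handed compositeness $\sin^2\phi_L\le\frac34$. For a heavier singlet the same combination is bounded by a term of order $\sin^4\phi_L$. We also bound $\hat T$ in terms of the mass of the lightest top partner. Restrictions of this kind are necessary: for a very composite top, the one-loop $\Delta\hat T$ can be positive while $\Delta\tau$ vanishes.
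\end{abstract}

\maketitle

\section{Introduction}

This paper determines analytically how far top partners can help a composite Higgs boson \cite{KG,ACP} to pass the electroweak precision tests (EWPT). A pseudo-Goldstone Higgs with decay constant $f$ lowers $\hat T$ by an amount proportional to $\epsilon^2=v^2/f^2$ \cite{BBRV}. Fermion loops can make up for this, but they also change the $Zb_L\bar b_L$ vertex $\tau$. For a singlet partner alone the two effects are equal in units of their Standard Model (SM) values \cite{CPSW,BBRV}.

Gillioz \cite{Gillioz} studied a complete $\mathbf 5$ of $SO(5)$. He gave analytic results in three limits and scanned the rest of the parameter space. He concluded that a sizeable positive $\Delta\hat T$ always brings a sizeable $\Delta\tau$, and that agreement with data requires a light singlet or a very composite left-handed top. Related models were treated in refs.~\cite{Lodone,PS}. Anastasiou, Furlan and Santiago \cite{AFS} gave complete one-loop formulae in the mass basis and scanned models with one or more multiplets. The general effective theory was analysed in refs.~\cite{GMP,GSS}, and ref.~\cite{GMP} showed that four-fermion operators remove the correlation. In these works, when singlet and doublets act together, the relation between $\hat T$ and $\tau$ is inferred from limits and scans. To our knowledge no inequality between them has been proved. The question is timely: the combination
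\begin{equation}
\mathcal D=\Delta\hat T+\tfrac32\Delta\tau=\Delta\rho-3\,\delta g_L^{b}
\end{equation}
is the one that separates new physics from a shift of $m_t$, at leading order, at a future $Z$ factory \cite{GMSV}.

In the following we derive the exact expressions (\ref{master}) and (\ref{exact}). From them we prove two bounds on $\mathcal D$, equ.~(\ref{R1}) and (\ref{R2}), and one on $\hat T$, equ.~(\ref{R3}). We then show that the correlation fails outside their range. We work at one loop and at zeroth order in the gauge couplings \cite{BBCCV}, with $m_b=0$. As in ref.~\cite{Gillioz}, four-fermion operators and cutoff contributions are not included.

\section{A minimal model}

The Goldstone bosons form a unit five-vector $\Sigma$, whose first four components have squared length $\epsilon^2$ in the vacuum. The vector-like five-plet $\chi$ contains the doublets $Q=(T,B)$ and $X=(X_{5/3},X_{2/3})$ and a singlet $\tilde T$. Besides kinetic terms, the Lagrangian is \cite{Gillioz}
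\begin{equation}
\mathcal L=-M_0\bar\chi\chi-\mu\,\bar\sigma\sigma
+\big(\Delta_L\bar q_LQ_R+\Delta_R\bar{\tilde T}_Lt_R+\text{h.c.}\big),
\qquad \sigma=\Sigma\cdot\chi,\quad\mu=y^*f .
\end{equation}
We assume $\mu,\Delta_L,\Delta_R\neq0$, so that the top is massive, and identify it with the lightest state of charge $\frac23$. With $\tilde M_0=M_0+\mu$ and $\tan\phi_L=\Delta_L/M_0$, define
\begin{equation}
m=\tilde M_0/M_0,\qquad \kappa=\cos^2\phi_L,\qquad z_0=\tfrac12\epsilon^2\sin^2\phi_L .
\end{equation}
We use units $M_0=1$, so $\mu=m-1$. For $n$ multiplets, $M_0$ and $\mu$ become hermitian matrices and $\Delta_{L,R}$ vectors \cite{AFS}.

The fermions feel $\Sigma$ only through $\sigma$, which in the vacuum is
\begin{equation}
\sigma=\frac{\epsilon}{\sqrt2}\,(T+X_{2/3})+\sqrt{1-\epsilon^2}\,\tilde T .
\end{equation}
Let $G_Q$, $G_X$, $G_{\tilde T}$ be the propagators at $\mu=0$, with the mixings $\Delta_{L,R}$ included. They are matrices in the chirality labels $(L,R)$, on which the Pauli matrices $\sigma_i$ act below. We need
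\begin{equation}
\mathcal G=\frac{\epsilon^2}{2}(G_Q+G_X)+(1-\epsilon^2)G_{\tilde T},\qquad
\mathcal G_-=\frac{\epsilon^2}{2}(G_Q-G_X),\qquad
D=(1-\mu\sigma_1\mathcal G)^{-1}\mu\sigma_1 .
\end{equation}
Here $\mathcal G$ is the propagator of $\sigma$ at $\mu=0$, $\mathcal G_-$ is its custodial-breaking part, and $D$ sums all insertions of $\mu$.

At Euclidean momentum, $\slashed p\to ip$ and $s=p^2$, we remove the phases with $\Pi=\text{diag}(1,i)$:
\begin{equation}
\mathcal G=-i\,\Pi g\Pi,\qquad \mathcal G_-=-i\,\Pi\gamma\Pi,\qquad D=-i\,\Pi^{-1}d\,\Pi^{-1}.
\end{equation}
For one multiplet, set
\begin{equation}
x=\frac{s}{1+s},\quad h=1-x,\quad \bar x=\frac{\kappa s}{1+\kappa s},\quad e=x+\bar x,\quad
\omega=(1+s)(1+\kappa s),
\end{equation}
\begin{equation}
z=\frac{z_0}{1+\kappa s},\qquad r=\frac{(1-\epsilon^2)\Delta_R^2}{s+1+\Delta_R^2},\qquad
\zeta=(1-m)z,\qquad \varrho=(1-m)r .
\end{equation}
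Note that $z\le\frac12$ and $z+r\le1$. Inverting the mass terms at $\mu=0$ gives
\begin{equation}
\gamma=\frac{zh}{p}\begin{pmatrix}1&p\\p&s\end{pmatrix},\qquad
g=h\begin{pmatrix}p&-1\\-1&-p\end{pmatrix}+\gamma-\frac{rh}{p}\begin{pmatrix}s&-p\\-p&1\end{pmatrix}.
\end{equation}
Therefore
\begin{equation}
d=\Big(g-\frac{\sigma_1}{\mu}\Big)^{-1}=\frac{1-m}{ab+c^2}\begin{pmatrix}pa&c\\c&-b/p\end{pmatrix},
\label{dmat}
\end{equation}
where
\begin{equation}
a=(1-m)h\Big(1-z+\frac rs\Big),\quad b=(1-m)h\big(s(1-r)+z\big),\quad c=h(s+m+\varrho+\zeta).
\end{equation}
These functions satisfy
\begin{equation}
u\equiv a+c=1+\varrho/s,\qquad w\equiv c-b=m+\varrho,\qquad
0\le\frac ba\le\frac{s+z}{1-z},
\label{cone}
\end{equation}
and
\begin{equation}
(1+s)(ab+c^2)=s+k,\qquad k=m^2+(1-m^2)(z+r)+(1-m)^2\,\frac{zr}{x}.
\label{kdef}
\end{equation}

\section{Electroweak precision tests}

We write the $Zb_L\bar b_L$ coupling as $-\frac12(1-\frac23s_W^2+\tau)$. The SM top loop gives
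\begin{equation}
\hat T_{\rm SM}=\frac{3m_t^2}{16\pi^2v^2},\qquad \tau_{\rm SM}=-\frac{m_t^2}{8\pi^2v^2}.
\end{equation}
Below, $\hat T$ and $\tau$ denote the whole top-sector contribution, and $\Delta$ means that the SM value at the same $m_t$ is subtracted. Thus $\mathcal D=\hat T_{\rm SM}\,(\hat T/\hat T_{\rm SM}-\tau/\tau_{\rm SM})$.

\medskip\noindent\emph{Exact expressions.}
We treat the fermion determinant as in the computation of the Higgs potential \cite{ACP}, but in a constant gauge field $A_\mu$. It is the determinant at $\mu=0$ times $\det(1-\mu\sigma_1\mathcal G)$. The first factor is $SU(2)_L$ invariant and does not contribute to $\hat T$. If $A_\mu$ couples to $2T_L^3$ or to $2T_L^1$, the doublet part of $\mathcal G$ becomes respectively
\begin{equation}
\frac{\epsilon^2}{2}\big[G_Q(p+A)+G_X(p-A)\big],\qquad
\frac{\epsilon^2}{4}\sum_\pm\big[G_Q(p\pm A)+G_X(p\pm A)\big].
\end{equation}
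Through order $A^2$ these differ only by the linear term $A\cdot\partial\mathcal G_-$. Expanding the logarithm of the determinant, we find
\begin{equation}
A^2\,\hat T\;\propto\;\frac1{v^2}\int d^4p\,\tr\big(D\,A\cdot\partial\mathcal G_-\big)^2 .
\label{Traw}
\end{equation}

For $\tau$, write $T_L^3=\frac12(T_L^3-T_R^3)+\frac12(T_L^3+T_R^3)$. The second charge is unbroken and is not renormalised at zero momentum, so we couple $A_\mu$ to $T_L^3-T_R^3$. The fields $T$ and $X_{2/3}$ have charges $\pm1$. The fields $b_L$, $B$ and the charged Goldstone bosons $\pi^\pm$ are neutral, which is the tree-level protection of ref.~\cite{ACDP}. The only interaction of $B$ comes from the term proportional to $\pi^+B/f$ in $\sigma$. Its self-energy at zero momentum is then proportional to $f^{-2}\int d^4p\,D/p^2$, and the part linear in $A_\mu$ gives
\begin{equation}
\slashed A\,\tau\;\propto\;\frac{\epsilon^2}{v^2}\int\frac{d^4p}{p^2}\,
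\psi^\dagger\big(D\,A\cdot\partial\mathcal G_-\,D\big)_{LL}\,\psi ,
\label{tauraw}
\end{equation}
where $\psi$ is the $B_L$ component of the massless bottom quark. Both integrals converge, since $\mathcal G_-=O(p^{-3})$ at large momentum.

With only two vectors no Levi-Civita tensor can arise, so the chirality labels can be treated as flavour labels. Write $\mathcal G_-=\slashed p\,\mathcal O(p^2)+\mathcal E(p^2)$ and split $A$ into parts parallel and transverse to $p$. Then
\begin{equation}
A\cdot\partial\mathcal G_-=\slashed A_\parallel\,\frac{d\mathcal G_-}{d\slashed p}+\slashed A_\perp\mathcal O,
\qquad \slashed A_\perp D(\slashed p)=D(-\slashed p)\slashed A_\perp,\qquad D(-\slashed p)=-\sigma_3D(\slashed p)\sigma_3 .
\end{equation}
The two parts have angular weights $\frac14$ and $\frac34$. Let $\gamma_{\rm d}$ be the chirality-diagonal part of $\gamma$, and put
\begin{equation}
N=\frac{\gamma_{\rm d}\,\sigma_3}{p},\qquad E=-\frac{d\gamma}{dp},\qquad
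W=\frac1s\lim_{p\to0}p\,\gamma=\frac{\epsilon^2}{2s}\,\psi\psi^\dagger .
\end{equation}
In Euclidean space $d\mathcal G_-/d\slashed p=\Pi E\Pi$ and $\mathcal O=-\Pi N\sigma_3\Pi$. Equ.~(\ref{Traw}) and (\ref{tauraw}) become, for any number of multiplets,
\begin{equation}
\frac{\hat T}{\hat T_{\rm SM}}=\frac1{2m_t^2}\int_0^\infty\! s\,ds\,\tr\big[3(dN)^2-(dE)^2\big],\qquad
\frac{\tau}{\tau_{\rm SM}}=\frac1{4m_t^2}\int_0^\infty\! s\,ds\,\tr\big[dWd\,(3N+E)\big].
\label{master}
\end{equation}
The omitted constants do not depend on the parameters, and we have fixed them in the decoupling limit. There only the $LL$ entries matter, $N=E=W=z_0/s$ and $d=m_t^2p/[z_0(s+m_t^2)]$, and both ratios equal one.

From now on we take one multiplet. Let $R=\text{diag}(1/p,1)$, and let $J$ be the $2\times2$ matrix with all entries equal to one. Using $zh=z_0/\omega$ and $d\log\omega/dp=2e/p$, we have
\begin{gather}
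N=zh\,R\sigma_3R,\qquad E=zh\,R(\sigma_3+2eJ)R,\qquad W=\omega zh\,R\,\text{diag}(1,0)\,R,\nonumber\\
zh\,RdR=\frac{\zeta}{p(s+k)}\begin{pmatrix}a&c\\c&-b\end{pmatrix}.
\end{gather}
Taking the traces,
\begin{equation}
\frac{\hat T}{\hat T_{\rm SM}}=\frac1{m_t^2}\int_0^\infty\! ds\,\frac{\zeta^2\,\mathcal T}{(s+k)^2},\qquad
\frac{\tau}{\tau_{\rm SM}}=\frac1{m_t^2}\int_0^\infty\! ds\,\frac{\zeta^2\,\mathcal V}{(s+k)^2},
\label{exact}
\end{equation}
with
\begin{equation}
\mathcal T=a^2+b^2-2c^2-2e(u^2-w^2)-2e^2(u+w)^2,\qquad
\mathcal V=\omega\big(a^2-c^2+\tfrac12eu^2\big).
\label{TV}
\end{equation}
The integrands are rational functions of $s$.

These formulae reproduce the known limits. For a singlet much lighter than the doublets, $\mathcal T$ and $\mathcal V$ both reduce to $a^2$, which is the equality of refs.~\cite{CPSW,BBRV}. If only the coupling of $t_R$ to the doublets is kept, then $b=c=0$ and, at leading order, $\zeta a/(s+k)=m_t^2/[\omega(s+m_t^2)]$. With $L=\log(1/m_t^2)$ one has
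\begin{equation}
\int_0^\infty\! ds\,\frac{1+\sum_{j\ge1}g_jx^j}{(s+m_t^2)^2}\simeq\frac1{m_t^2}+g_1(L-1)+\sum_{j\ge2}\frac{g_j}{j-1}.
\end{equation}
In units of $m_t^2/M_0^2$, the pair $(\Delta\hat T/\hat T_{\rm SM},\Delta\tau/\tau_{\rm SM})$ is then
\begin{equation}
\big(-4(L-\tfrac{11}6),\,-\tfrac12L\big)\ \text{ for }\kappa\to0,\qquad
\big(-8(L-\tfrac{143}{60}),\,-(L-\tfrac12)\big)\ \text{ for }\kappa\to1 .
\end{equation}
All four expressions agree with ref.~\cite{Gillioz}, including the one for $\tau$ on which refs.~\cite{Gillioz} and \cite{Lodone} differ. Finally, for $m\to1$ and $\kappa\to0$ the $c^2$ term gives $-\int ds\,h^2(2+8x^2)=-\frac{14}3$. This is the coefficient of the contact-term contribution to $\hat T$ in ref.~\cite{Lodone}, in the same limit.

\medskip\noindent\emph{A light singlet.}
Our first bound is
\begin{equation}
\frac{\Delta\hat T}{\hat T_{\rm SM}}<\frac{\Delta\tau}{\tau_{\rm SM}},\quad\text{i.e.}\quad \mathcal D<0,
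\qquad\text{if}\quad|\tilde M_0|\le|M_0|,\quad\sin^2\phi_L\le\tfrac34,\quad\epsilon^2\le\tfrac12 .
\label{R1}
\end{equation}
It holds for every $\Delta_R$. Equality is approached in the singlet limit, so the right-hand side cannot be multiplied by a factor smaller than one.

To prove it, set $F=\mathcal V-\mathcal T$ and $\Omega=z^2/(s+k)^2$. We must show that $\int\Omega F\,ds>0$ for $-1\le m<1$, $\kappa\ge\frac14$ and $z_0\le\frac3{16}$. Since $c=xu+h(m+\zeta)$, equ.~(\ref{TV}) can be written as
\begin{align}
\mathcal V&=\big[1+\tfrac12(3\kappa-1)s\big]u^2-2(1+\kappa s)(m+\zeta)u,\label{Vu}\\
\mathcal T&=u^2+w^2-2\big[xu+h(m+\zeta)\big](u+w)-2e(u^2-w^2)-2e^2(u+w)^2 .
\end{align}
Hence $F=F_0+F_1\varrho+F_2\varrho^2$. With $j=e/x\in[1,2]$ and $\nu=\frac12(1-3\kappa)+2\kappa m$,
\begin{align}
F_0&=m^2+2z_0m(1-m)-\nu s+2(1-m^2)\big[x+e-z_0(1-\omega^{-1})\big]+2(1+m)^2e^2,\\
F_1&=3\kappa-1-2\kappa(m+\zeta)+2(1-m)x+4h+4j(h-mx)+4(1+m)j^2x,\\
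F_2&=\frac{3(1+\kappa)}{2s}-1+2j\Big(\frac hs-x\Big)+2j^2 .
\end{align}
At fixed $z$, $F_1$ is affine in $m$. It is at least $8h+4x-1\ge3$ at $m=1$ and at least $7$ at $m=-1$. Also $F_2\ge-1$ and $0\le\varrho\le2$. Therefore $F\ge F_0$. Since $1-\omega^{-1}\le e\le2x$, the square bracket in $F_0$ is at least $\frac{13}8x+\bar x$, and $\bar x\ge s/(s+4)$.

Next we bound the weight. From equ.~(\ref{kdef}), $k\ge z$, and $z_0h\le z\le4z_0/s$. Moreover $zr\le\frac38\epsilon^2(1-\epsilon^2)\le\frac3{32}$, so $s+k\le(1+s)(1+\frac1{4s})$ for $m\ge-\frac35$. Thus
\begin{equation}
\Omega\le1,\qquad \Omega\le\frac{16z_0^2}{s^4},\qquad
\Omega\ge\tfrac49z_0^2h^4\quad\big(s\ge\tfrac12,\ m\ge-\tfrac35\big).
\end{equation}
We use $\int_{s_1}^\infty(s-s_1)s^{-4}ds=1/(6s_1^2)$ and distinguish three cases.

(i) Let $m\le-\frac35$. Then $m^2+2z_0m(1-m)\ge0$ and $\nu<0$, so $F_0>0$ for all $s>0$.

(ii) Let $-\frac35\le m\le0$. Then $\nu\le\frac18$ and $2(1-m^2)\ge\frac{32}{25}$. Also
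\begin{equation*}
m^2+2z_0m(1-m)\ge-\frac{z_0^2}{1-2z_0}\ge-\eta,\qquad \eta\equiv\tfrac85z_0^2\le\tfrac9{160}.
\end{equation*}
It follows that
\begin{equation}
F_0\ge2x+\frac{s}{s+4}-\frac s8-\eta .
\label{caseii}
\end{equation}
For $s\le4$ this is at least $2x-\eta$, which is negative only for $s<\eta/(2-\eta)$. By concavity, that interval contributes at least $-\eta^2/(4-2\eta)>-0.024\,z_0^2$. The interval $[\frac12,4]$ contributes at least
\begin{equation*}
\tfrac49z_0^2\int_{1/3}^{4/5}(1-x)^2\big(2x-\tfrac9{160}\big)\,dx>0.039\,z_0^2 .
\end{equation*}
On $[4,16]$ the right-hand side of (\ref{caseii}) is concave and positive at both ends. For $s\ge16$ it exceeds $-(s-16)/8$, which contributes at least $-z_0^2/768$. The total is positive.

(iii) Let $0\le m<1$. Checking $\kappa=\frac14$ and $\kappa=1$ gives $\nu\le\frac14(1+m)^2\le1$. For $s\le1$ we have $x\ge s/2$, so $m^2+\frac{13}4(1-m^2)x\ge s$ and $F_0\ge0$. For $s\ge1$ we use $F_0\ge(1+m)^2(2e^2-s/4)$. Now $2e^2$ is at least $0.98$, $2.77$ and $5.44$ for $s\ge1$, $3$ and $11$ respectively. Hence $2e^2-s/4$ is at least $0.48$ on $[1,2]$, is positive on $[1,20]$, and exceeds $-(s-20)/4$ beyond. Therefore
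\begin{equation*}
\int\Omega F\,ds\ge(1+m)^2z_0^2\Big[\tfrac49\cdot0.48\cdot\tfrac{19}{648}-\tfrac1{600}\Big]>0 .
\end{equation*}
This proves (\ref{R1}).

\medskip\noindent\emph{A heavy singlet.}
For all $\epsilon$, $\phi_L$ and $\Delta_R$,
\begin{equation}
\mathcal D\le\frac{9\,\epsilon^2y^{*2}}{128\pi^2}\;\frac{\sin^2\phi_L\,\log(1/\cos^2\phi_L)}{1-z_0}
\qquad\text{if}\quad|\tilde M_0|\ge|M_0| .
\label{R2}
\end{equation}

The forms (\ref{TV}) are even under a common change of sign of $a,b,c$, so we may take $a,b\ge0$. With $t=u+w=a-b+2c$,
\begin{equation}
F=(\omega-1)a^2+\tfrac12\omega eu^2-(\omega-2)c^2-b^2+2e(a+b)t+2e^2t^2 .
\end{equation}
We use $2ebt+2e^2t^2\ge-b^2/2$ and $at=u^2-c^2-ab$, and drop the $u^2$ terms:
\begin{equation}
F\ge(\omega-1)a^2-(\omega-2+2e)c^2-2e\,ab-\tfrac32b^2 .
\end{equation}
We claim that $F+U(ab+c^2)\ge0$ for $U=\frac32\omega/(1-z)$. The coefficient of $c^2$ is at least $\frac12\omega+2-2e$. This is non-negative for $e\le1$, and also for $e\ge1$, because then $\omega\ge(1-e/2)^{-2}\ge4$. For the other terms, (\ref{cone}) and $z\le\frac12$ give
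\begin{equation}
U\,ab-\tfrac32b^2\ge\tfrac32\big[1+\kappa s(1+s)\big]ab,\qquad
(\omega-1)a^2\ge\frac{s}{2s+1}\,ab .
\end{equation}
Their sum is at least $2e\,ab$. For $s\le\frac13$ this holds because $2e\le1$. For $s\ge\frac13$ it follows from $2\bar x\le\frac32\kappa s(1+s)$ and $2x\le\frac32+s/(2s+1)$. This proves the claim.

By (\ref{kdef}) the claim reads $\mathcal T-\mathcal V\le Uh(s+k)$, and $k\ge1$ for $|m|\ge1$. Hence
\begin{equation}
\int ds\,\frac{\zeta^2(\mathcal T-\mathcal V)}{(s+k)^2}\le\frac{3\mu^2z_0^2}{2(1-z_0)}\int\frac{ds}{\omega}
=\frac{3\mu^2z_0^2}{2(1-z_0)}\,\frac{\log(1/\kappa)}{1-\kappa}.
\end{equation}
Multiplying by $3/(16\pi^2v^2)$ gives (\ref{R2}).

\medskip\noindent\emph{The lightest partner.}
Let $m_2$ be the mass of the lightest new quark of charge $\frac23$, and define
\begin{equation}
\bar m^2=\tfrac12(y^*v\sin\phi_L)^2,\qquad \vartheta=\frac{\bar m^2-m_t^2}{m_2^2-m_t^2}.
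\end{equation}
For $\sin^2\phi_L\le\frac34$ and all values of the other parameters,
\begin{equation}
\frac{\hat T}{\hat T_{\rm SM}}\le\frac1{(1-z_0)^2}\left[(1-\vartheta)^2+\vartheta^2\frac{m_2^2}{m_t^2}
+\frac{2\vartheta(1-\vartheta)\,m_2^2}{m_2^2-m_t^2}\log\frac{m_2^2}{m_t^2}\right].
\label{R3}
\end{equation}
The bracket is the known result for a single singlet of mass $m_2$ and squared mixing $\vartheta$ \cite{LS}. The bound is therefore saturated in the singlet limit, where $z_0\to0$.

For the proof, eliminate $c$ in favour of $t$:
\begin{equation}
\mathcal T=\tfrac12(a+b)^2+t\big[a-b-2e(a+b)\big]-\tfrac12(1+4e^2)t^2 .
\end{equation}
Maximising over $t$ and using $(a-b)^2\le(a+b)^2$, we get
\begin{equation}
\mathcal T\le(a+b)^2+\frac{2e}{1+4e^2}(b^2-a^2)\le(a+b)^2\Big(1+\frac x2\Big).
\end{equation}
The last step uses $(b-a)/(a+b)\le x$, which follows from (\ref{cone}). The same equation gives $a+b\le\omega a/(1+\kappa s-z_0)$. For $\kappa\ge\frac14$ we have $(1+\kappa s-z_0)^2\ge(1-z_0)^2(1+x/2)$. Therefore
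\begin{equation}
\frac{\zeta^2\mathcal T}{(s+k)^2}\le\frac{S^2}{(1-z_0)^2},\qquad
S\equiv\frac{\omega\zeta a}{s+k}=\frac{z_0\,d_{LL}}{p}.
\end{equation}
Now $D_{LL}$ is $\mu^2$ times the full propagator of $\sigma_R$. If $O_i$ is the overlap of $\sigma_R$ with the eigenstate of mass $m_i$, then $d_{LL}=\mu^2p\sum_i|O_i|^2/(s+m_i^2)$, with $\sum_i|O_i|^2=1$. Thus
\begin{equation}
S=\sum_i\frac{n_im_i^2}{s+m_i^2},\qquad n_i\ge0,\qquad
\sum_in_i=S(0)=1,\qquad \sum_in_im_i^2=z_0\mu^2=\bar m^2 .
\end{equation}
It follows that
\begin{equation}
S=\frac{m_t^2}{s+m_t^2}+\sum_{i\ge2}\frac{s\,n_i(m_i^2-m_t^2)}{(s+m_t^2)(s+m_i^2)}
\le\frac{(1-\vartheta)m_t^2}{s+m_t^2}+\frac{\vartheta m_2^2}{s+m_2^2}.
\end{equation}
Integrating the square gives (\ref{R3}). The derivation also shows that the bound increases with $\bar m$ and decreases with $m_2$.

\medskip\noindent\emph{A composite left-handed top.}
Some restriction on $\phi_L$ is needed in (\ref{R1}). Let $\kappa\to0$ at fixed $\epsilon$, $m$ and $\Delta_R$. For $1\ll s\ll1/\kappa$, equ.~(\ref{Vu}) gives $\mathcal V\simeq-s/2$, while $\mathcal T$ stays bounded. Then $\hat T$ has a finite limit, but
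\begin{equation}
\frac{\tau}{\tau_{\rm SM}}=-\frac{\mu^2z_0^2}{2m_t^2}\log\frac1\kappa+O(1).
\end{equation}
So $\mathcal D$ eventually becomes positive for every $m$. In this limit (\ref{R2}) is optimal up to a factor $3/(1-z_0)$.

The correlation also fails at finite $\kappa$. Take $m=-n$ with $n>1$ and $\kappa=1/n^2$, and let $\epsilon\to0$ with $K=z_0/[3r(0)]$ held at any positive value. Then $m_t^2\simeq\varrho(0)\zeta(0)/n^2$ is of order $\epsilon^4$. For $s<\epsilon$,
\begin{equation*}
s(s+k)=n^2(s+m_t^2)\big[1+O(\epsilon)\big],\qquad
s^2\mathcal T,\ s^2\mathcal V=\varrho(0)^2\big[1+O(\epsilon)\big]+O(\epsilon^2s+s^2).
\end{equation*}
This range therefore contributes $1+O(\epsilon)$ to both ratios in (\ref{exact}). For $s>\epsilon$, dominated convergence lets us set $\varrho=\zeta=0$ in $\mathcal T$, $\mathcal V$ and $k$. We obtain
\begin{equation}
\frac{\Delta\hat T}{\hat T_{\rm SM}}\to K\langle\mathcal T_0\rangle,\qquad
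\frac{\Delta\tau}{\tau_{\rm SM}}\to K\langle\mathcal V_0\rangle,\qquad
\langle\,\cdot\,\rangle=3\int_0^1d\bar x\,(1-\bar x)^2(\,\cdot\,),
\end{equation}
where
\begin{align}
\mathcal T_0&=1+2n-n^2+2(n^2-1)(x+e)-2(n-1)^2e^2,\\
\mathcal V_0&=1+2n+\tfrac12s\big[(3+4n)/n^2-1\big].
\end{align}
The moments are $\langle s\rangle=n^2/2$, $\langle\bar x\rangle=\frac14$ and $\langle\bar x^2\rangle=\frac1{10}$, and $h=(1-\bar x)/[1+(n^2-1)\bar x]$. In particular
\begin{equation}
\langle\mathcal V_0\rangle=\tfrac14(7+12n-n^2).
\end{equation}

For $n=2$ one has $\langle h\rangle=(64\log4-75)/27$, $\langle h^2\rangle=(381-256\log4)/81$ and $3x\bar x=4\bar x-x$. This gives
\begin{equation}
\langle\mathcal T_0\rangle=\frac{23}{10}+\frac{2148-1280\log4}{81}\approx6.91
\;>\;\frac{27}4=\langle\mathcal V_0\rangle .
\end{equation}
Since $\sin^2\phi_L=\frac34$ here, (\ref{R1}) would be false if its first condition were relaxed to $|\tilde M_0|\le2|M_0|$.

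For $n=6+\sqrt{43}$ we have $\langle\mathcal V_0\rangle=0$. Substituting $x=1-h$, and using $h^2\le h$ and $\langle h\rangle\le3\log n^2/(n^2-1)<0.1$, we find
\begin{equation}
\langle\mathcal T_0\rangle\ge0.3\,n^2+8.4\,n-6.7-2(n-1)(n+3)\langle h\rangle>100 .
\end{equation}
Thus, with a single multiplet, $\Delta\hat T$ can take any positive value while $\Delta\tau\to0$. A positive $\hat T$ from a composite $q_L$ was already noted in refs.~\cite{PS,Gillioz}. What is new here is that it need not be accompanied by $\Delta\tau$. In this limit $y^*$ grows like $1/\epsilon$. The examples therefore delimit the validity of the bounds, and we do not propose them as perturbative models.

\medskip\noindent\emph{Consequences.}
We now add the leading logarithm from the modified Higgs couplings \cite{BBRV}, cut off at the vector mass $m_\rho$ as in ref.~\cite{Gillioz}. In terms of the parameters $\epsilon_1$ and $\epsilon_b$ \cite{ABC}, under the conditions of (\ref{R1}),
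\begin{equation}
\Delta\epsilon_1+\tfrac32\Delta\epsilon_b<-\frac{3\alpha}{16\pi c_W^2}\,\epsilon^2\log\frac{m_\rho^2}{m_H^2}
\le-3.6\cdot10^{-3}\,\epsilon^2 ,
\label{pheno}
\end{equation}
where the last step takes $m_H=125$~GeV and $m_\rho\ge2.5$~TeV. No fermion parameter appears, and neither does $S$. A measured lower limit $-\delta$ on the left-hand side implies $\epsilon^2<280\,\delta$. At LEP accuracy this is weaker than the constraint from $S$, whereas $\delta=10^{-4}$ would give $f\gtrsim1.5$~TeV. At that level the electroweak gauge corrections, which matter for the analogous shift of $m_t$ \cite{GMSV}, would have to be included.

For a heavy singlet and small $\phi_L$, the right-hand side of (\ref{R2}) is proportional to $\epsilon^2\sin^4\phi_L$. This is the combination limited by $B$-meson mixing, to about $2\cdot10^{-3}$ \cite{GGPR,Gillioz}. With that estimate $\mathcal D\lesssim1.4\cdot10^{-5}\,y^{*2}$, which is below $4\cdot10^{-4}$ for $|y^*|\le5$.

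Finally, (\ref{R3}) turns a required $\Delta\hat T$ into an upper limit on a mass. Take $|y^*|\le5$, $\sin\phi_L\le0.3$ and $\epsilon^2\le0.1$, with $m_t=172.5$~GeV and $v=246$~GeV. Then $\Delta\hat T/\hat T_{\rm SM}$ is below $0.15$ if $m_2\ge1.5$~TeV, and below $0.06$ if $m_2\ge3$~TeV, whatever the rest of the spectrum.

\section{Conclusions}

We have reduced the one-loop top-sector contributions to $\hat T$ and $Z\to b_L\bar b_L$ to single integrals, exact in $v/f$ and valid for any number of five-plets. For one five-plet they replace the numerical evidence of ref.~\cite{Gillioz} by inequalities. With a light singlet and a top that is not too composite, the relative shift of $\hat T$ is always smaller than that of $\tau$. With a heavy singlet it can be larger only by an amount controlled by the compositeness of $q_L$. For $\sin^2\phi_L\le\frac34$, $\hat T$ is at most that of a single singlet at the mass of the lightest partner, up to the factor $(1-z_0)^{-2}$. For a very composite top the correlation with $\tau$ is lost. We have not determined whether the right-hand side of (\ref{R2}) can be replaced by zero at small $\phi_L$, and we do not claim the inequalities for more than one multiplet.

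\begin{thebibliography}{99}
\bibitem{KG} D.~B.~Kaplan and H.~Georgi, Phys. Lett. B \textbf{136}, 183 (1984).
\bibitem{ACP} K.~Agashe, R.~Contino and A.~Pomarol, hep-ph/0412089.
\bibitem{BBRV} R.~Barbieri, B.~Bellazzini, V.~S.~Rychkov and A.~Varagnolo, arXiv:0706.0432.
\bibitem{CPSW} M.~Carena, E.~Pont\'on, J.~Santiago and C.~E.~M.~Wagner, hep-ph/0607106.
\bibitem{Gillioz} M.~Gillioz, arXiv:0806.3450.
\bibitem{Lodone} P.~Lodone, arXiv:0806.1472.
\bibitem{PS} A.~Pomarol and J.~Serra, arXiv:0806.3247.
\bibitem{AFS} C.~Anastasiou, E.~Furlan and J.~Santiago, arXiv:0901.2117.
\bibitem{GMP} C.~Grojean, O.~Matsedonskyi and G.~Panico, arXiv:1306.4655.
\bibitem{GSS} D.~Ghosh, M.~Salvarezza and F.~Senia, arXiv:1511.08235.
\bibitem{GMSV} A.~Greljo, V.~Maura, B.~A.~Stefanek and A.~Valenti, arXiv:2612.04481.
\bibitem{BBCCV} R.~Barbieri, M.~Beccaria, P.~Ciafaloni, G.~Curci and A.~Vicer\'e, Phys. Lett. B \textbf{288}, 95 (1992).
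\bibitem{ACDP} K.~Agashe, R.~Contino, L.~Da~Rold and A.~Pomarol, hep-ph/0605341.
\bibitem{LS} L.~Lavoura and J.~P.~Silva, Phys. Rev. D \textbf{47}, 2046 (1993).
\bibitem{ABC} G.~Altarelli, R.~Barbieri and F.~Caravaglios, Nucl. Phys. B \textbf{405}, 3 (1993).
\bibitem{GGPR} G.~F.~Giudice, C.~Grojean, A.~Pomarol and R.~Rattazzi, hep-ph/0703164.
\end{thebibliography}

\end{document}
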